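# A short proof of van Bon's theorem on locally 5-arc transitive graphs in characteristic 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every power $q$ of $3$, van Bon constructed a locally 5-arc transitive graph of pushing up type with valencies $q+1$ and $q$. We give a short, elementary proof of his theorem. The key fact is that $\mathrm{AGL}_2(q)$ acts regularly on the 6-arcs with a given middle vertex of valency $q+1$. We prove this by comparing the coefficients of one quadratic polynomial and counting.

## 1. The theorem

Let a group $G$ act on a graph $\Delta$. An *$s$-arc* is a sequence of vertices $(y_0,\dots,y_s)$ in which consecutive terms are adjacent and $y_{i-1}\ne y_{i+1}$. For a vertex $z$, let $G_z^{\Delta(z)}$ be the group induced by the stabilizer $G_z$ on the neighbourhood $\Delta(z)$, and let $G_z^{[1]}$ be the kernel of this action.

If $G$ acts faithfully, $\Delta$ is called a *$G$-graph*. A $G$-graph is

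- *locally finite* if every $G_z$ is finite;
- *locally $s$-arc transitive* if every $G_z$ is transitive on the $s$-arcs starting at $z$;
- of *pushing up type*, with respect to a 1-arc $(x_1,x_2)$ and a prime $p$, if $C_{G_z}(O_p(G_z^{[1]}))\le O_p(G_z^{[1]})$ for all $z$, and $O_p(G_{x_1}^{[1]})\le O_p(G_{x_2}^{[1]})$.

We recall the construction in [1, §2]. Let $q=3^r$ with $r\geq 1$, let $k=\mathbb F_q$, and put $\varepsilon=q/3$. Thus $x\mapsto x^\varepsilon$ is the automorphism of $k$ inverse to cubing. Permutations act on the right, and $g^h=h^{-1}gh$. For $u,v,w,d,e\in k$ and $\lambda,\mu\in k^*$, define permutations of $\Omega=k^3$ by giving the image of $(a,b,c)$:

$$
\begin{aligned}
\alpha_{u,v,w}&:\ (a+u,\ b+v,\ c+w), &\qquad \delta&:\ (b,\ -a,\ c),\\
\beta_{\lambda,\mu}&:\ (\lambda a,\ \mu b,\ (\lambda\mu)^{2\varepsilon}c), & \tau_d&:\ (a+db^2+d^\varepsilon c,\ b,\ c),\\
\gamma_e&:\ (a+eb,\ b,\ c), & \sigma&:\ (a^3,\ b^3,\ c^3).
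\end{aligned}
$$

Letting the parameters take all their values, put

$$
G_1=\langle\alpha,\beta,\gamma,\delta,\sigma\rangle,\qquad
G_2=\langle\alpha,\beta,\gamma,\tau,\sigma\rangle,\qquad
G=\langle G_1,G_2\rangle .
$$

Of the maps $\beta$, the definitions in [1] list only those of the forms $\beta_{t^2,t}$ and $\beta_{t,1/t}$. This gives the same groups, since $\beta_{\lambda,\mu}=\beta_{t^2,t}\,\beta_{t/\mu,\mu/t}$ for $t=(\lambda\mu)^\varepsilon$.

Let $\Delta$ be the graph on the right cosets of $G_1$ and $G_2$ in $G$, in which $G_1g$ and $G_2h$ are adjacent when they intersect. It is finite, bipartite and connected, and $G$ acts edge-transitively on it by right multiplication. Write $x_i$ for the vertex $G_i$, so that $G_{x_i}=G_i$. The vertices $x_ig$ are said to have *type $i$*.

**Theorem** (van Bon [1, Theorem 1.1]). *The graph $\Delta$ is a locally finite, locally 5-arc transitive $G$-graph, of pushing up type with respect to $(x_1,x_2)$ and the prime $3$. Moreover:*

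1. *$|\Delta(x_1)|=q+1$ and $|\Delta(x_2)|=q$;*
2. *$G_{x_1}^{\Delta(x_1)}\cong \mathrm{P\Gamma L}_2(q)$ and $G_{x_2}^{\Delta(x_2)}\cong \mathrm{A\Gamma L}_1(q)$;*
3. *$G_{x_1}\cong E_{q^3}\rtimes\mathrm{\Gamma L}_2(q)$;*
4. *$G_{x_2}\cong(E_q\times U)\rtimes\mathrm{\Gamma L}_2(q,S)$, where $U$ is a Sylow 3-subgroup of $\mathrm{ASL}_2(q)$;*
5. *$G_{x_2}$ is transitive on the 6-arcs starting at $x_2$.*

Here $E_n$ is elementary abelian of order $n$, and $\mathrm{\Gamma L}_2(q,S)$ is the normalizer in $\mathrm{\Gamma L}_2(q)$ of a Sylow 3-subgroup $S$ of $\mathrm{SL}_2(q)$.

### Previous work and what is new

Van Bon and Stellmacher [2] showed that a locally finite, locally $s$-arc transitive $G$-graph with all valencies at least $3$ cannot be of pushing up type if $s\ge6$. So the graphs above are extremal.

The only earlier proof of the theorem that I know is the original one, in twelve lemmas [1, 2.1–2.12]. It analyses the 3-subgroups of $G_2$, including a family of $q+1$ elementary abelian subgroups and the action on that family. It then computes stabilizers of arcs of lengths $2,3,4,5$ in turn, proving transitivity from both types of vertex at each stage. Part 5 takes a further argument.

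Our proof replaces that subgroup analysis and the whole chain of arc stabilizers by a single calculation, the Proposition in §3. There are two new steps.

- We study 6-arcs from their **middle** vertex. All the transitivity assertions then reduce to bounding one stabilizer in a group of affine maps.
- We attach a **partition of $\Omega$** to each vertex of type 2. The bound can then be read off from a quadratic polynomial.

The same calculation shows that $G$ is faithful and determines the pointwise stabilizer of the ball of radius $3$ about $x_1$.

The construction and the identities (1) and (2) below are van Bon's. The partitions were suggested by the description, in terms of coordinate functions, of the Bass–Serre tree of the polynomial automorphism group of the plane; see [3, Proposition 2.16]. No result of [1], [2] or [3] is used in the proof.

## 2. The vertex stabilizers

### The group $G_1$

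The map $M\mapsto(\det M)^{2\varepsilon}$ is a homomorphism $\mathrm{GL}_2(q)\to k^*$ that commutes with field automorphisms. So $\mathrm{\Gamma L}_2(q)$ acts faithfully and additively on $\Omega$ by

$$
(a,b,c)\mapsto\big((a^\phi,b^\phi)M,\ (\det M)^{2\varepsilon}c^\phi\big)
\qquad(M\in \mathrm{GL}_2(q),\ \phi\in\operatorname{Aut}k).
$$

In this action $\beta,\gamma,\delta,\sigma$ are the usual generators of $\mathrm{\Gamma L}_2(q)$. Hence $G_1=A\rtimes\mathrm{\Gamma L}_2(q)$, where $A=\{\alpha_{u,v,w}\}$ is the translation group. This proves part 3.

Put

$$
F=\{\alpha_{0,0,w}\},\qquad C=\{\gamma_e\},\qquad H=\{\beta_{\lambda,\mu}\}\rtimes\langle\sigma\rangle,\qquad Q=AC.
$$

Then $F\trianglelefteq G_1$. Also $Q=F\times U$, where $U=\{\alpha_{u,v,0}\}C$ is a Sylow 3-subgroup of $\mathrm{ASL}_2(q)$.

The stabilizer in $\mathrm{\Gamma L}_2(q)$ of the subspace $k(1,0)$ is $C\rtimes H=\mathrm{\Gamma L}_2(q,C)$. So when $G_1$ acts on the projective line through $G_1/A$, a point stabilizer is

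$$B=ACH=Q\rtimes H.$$

### The group $G_2$

We have

$$
\tau_d\tau_e=\tau_{d+e},\qquad \tau_d^{\beta_{\lambda,\mu}}=\tau_{\lambda\mu^{-2}d},\qquad \tau_d^{\sigma}=\tau_{d^3}, \tag{1}
$$

$$
\gamma_e^{\tau_d}=\gamma_e,\qquad
\alpha_{u,v,w}^{\tau_d}=\gamma_{2dv}\,\alpha_{u+dv^2+d^\varepsilon w,\ v,\ w}. \tag{2}
$$

Indeed, conjugation by $\beta_{\lambda,\mu}$ multiplies the coefficients of $b^2$ and $c$ in $\tau_d$ by $\lambda\mu^{-2}$ and $\lambda(\lambda\mu)^{-2\varepsilon}$, and the first factor is the cube of the second. The map $\alpha_{u,v,w}^{\tau_d}$ sends $(a,b,c)$ to

$$\big(a+u+d((b+v)^2-b^2)+d^\varepsilon w,\ b+v,\ c+w\big).$$

The other three identities are immediate.

Thus $E=\{\tau_d\}$ is a group normalized by $H$, the group $EH$ normalizes $Q$, and $G_2=QHE=BE$.

Elements of $G_1$ fixing the origin are additive. For $d\ne0$ the map $\tau_d$ fixes the origin but is not additive, since it sends $(0,\pm1,0)$ to $(d,\pm1,0)$. Hence $E\cap G_1=1$. It follows that $EH\cap Q=H\cap Q=1$, and that

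$$
G_1\cap G_2=B,\qquad G_2=Q\rtimes(E\rtimes H).
$$

Compare (1) with $\gamma_d^{\beta_{\lambda,\mu}}=\gamma_{\lambda\mu^{-1}d}$ and $\gamma_d^\sigma=\gamma_{d^3}$. We see that

$$\tau_d\mapsto\gamma_d,\qquad \beta_{\lambda,\mu}\mapsto\beta_{\lambda/\mu,\,\mu},\qquad \sigma\mapsto\sigma$$

defines an isomorphism $E\rtimes H\to C\rtimes H$. This proves part 4.

### Local actions and pushing up type

The group $G_i$ acts on $\Delta(x_i)$ as it does on the right cosets of $B$ in $G_i$. For $i=1$ this is the action on the projective line, which has degree $q+1$ and induces $\mathrm{P\Gamma L}_2(q)$.

For $i=2$ there are $q$ cosets, namely $B\tau_d$ for $d\in k$. The normal subgroup $Q\le B$ fixes all of them. By (1), the element $\beta_{\lambda,\mu}\sigma^j\tau_e$ acts as

$$d\mapsto(\lambda\mu^{-2}d)^{3^j}+e,$$

so the induced group is $\mathrm{A\Gamma L}_1(q)$. This proves parts 1 and 2, and gives the kernels

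$$
G_{x_1}^{[1]}=A\rtimes\{\beta_{\mu,\mu}\},\qquad G_{x_2}^{[1]}=Q\rtimes\{\beta_{\mu^2,\mu}\}. \tag{3}
$$

Both complements have order $q-1$, so $O_3(G_{x_1}^{[1]})=A\le Q=O_3(G_{x_2}^{[1]})$. The group $A$ is abelian and transitive on $\Omega$, so it is its own centralizer in $\mathrm{Sym}(\Omega)$. Therefore

$$C_G(Q)\le C_G(A)=A\le Q.$$

Every vertex lies in the orbit of $x_1$ or $x_2$, so the conditions for pushing up type hold.

## 3. The arcs

Let $L=A\rtimes\mathrm{GL}_2(q)\le G_1$, so that $L/F\cong\mathrm{AGL}_2(q)$.

**Proposition.** *The group $F$ fixes every 6-arc with middle vertex $x_1$, and $L/F$ acts regularly on the set of these arcs.*

*Proof.* Let $\tau=\tau_1$ and $\rho:(a,b,c)\mapsto(b,a,c)$. Then $\tau\in G_2\setminus B$. Also $\rho\in G_1\setminus B$, because $(-1)^{2\varepsilon}=1$ and $\rho$ moves $k(1,0)$.

So $(x_2,x_1,x_2\rho)$ is a 2-arc, and hence so is its image $(x_2,x_1\tau,x_2\rho\tau)$ under $\tau$. Since $x_1\tau\neq x_1$, the sequence $(x_1,x_2,x_1\tau,x_2\rho\tau)$ is a 3-arc. Its image under $\rho$ leaves $x_1$ along a different edge. Together the two 3-arcs form the 6-arc

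$$
\omega=(x_2\rho\tau,\ \ x_1\tau,\ \ x_2,\ \ x_1,\ \ x_2\rho,\ \ x_1\tau\rho,\ \ x_2\rho\tau\rho).
$$

We claim that its stabilizer $L_\omega$ lies in $F$.

For a function $f$ on $\Omega$, let $[f]$ be the partition of $\Omega$ into the level sets of $f$. Each generator of $G_2$ preserves the partition $[b]$. So the stabilizer $G_2^h$ of a vertex $x_2h$ preserves the image of $[b]$ under $h$. The four vertices of type 2 on $\omega$ give the following partitions.

| vertex | $x_2$ | $x_2\rho$ | $x_2\rho\tau$ | $x_2\rho\tau\rho$ |
|---|---|---|---|---|
| partition | $[b]$ | $[a]$ | $[a-b^2-c]$ | $[b-a^2-c]$ |

Let $g\in L_\omega$. Since $g$ preserves $[a]$ and $[b]$, it has the form

$$
(a,b,c)\mapsto(\lambda a+u,\ \mu b+v,\ \nu c+w),\qquad \lambda\mu\nu\ne0 .
$$

It maps the level set $\{(b^2+c,b,c): b,c\in k\}$ of $a-b^2-c$ to a level set of the same function. Hence

$$
\lambda(b^2+c)+u-(\mu b+v)^2-(\nu c+w)
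$$

is independent of $b$ and $c$. This polynomial has degree at most $2<q$, so its coefficients of $b^2$, $b$ and $c$ vanish. As the characteristic is odd, this says that

$$\lambda=\mu^2=\nu,\qquad v=0 .$$

The fourth partition gives the same conclusion with the first two coordinates exchanged:

$$\mu=\lambda^2=\nu,\qquad u=0 .$$

Thus $\mu=\nu=\mu^2$. So $\lambda=\mu=\nu=1$ and $g=\alpha_{0,0,w}\in F$, as claimed.

Now count the 6-arcs with middle vertex $x_1$, choosing their vertices in pairs from the middle outwards. By part 1 their number is

$$
(q+1)q\cdot(q-1)^2\cdot q^2=|\mathrm{AGL}_2(q)|=|L:F|.
$$

The $L$-orbit of $\omega$ has size $|L:L_\omega|\ge|L:F|$. So this orbit contains all these arcs, and $L_\omega=F$. Since $F$ is normal in $L$, it is the stabilizer of each of them. $\square$

### End of the proof of the theorem

*Transitivity.* A 6-arc starts at a vertex of type 2 exactly when its middle vertex has type 1. By the Proposition, $G$ is therefore transitive on the 6-arcs starting at vertices of type 2.

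Every 5-arc extends to a 6-arc, so $G$ is also transitive on the 5-arcs starting at vertices of type 2. Their reverses are exactly the 5-arcs starting at vertices of type 1, so $G$ is transitive on those too.

An element of $G$ carrying one arc starting at $z$ to another lies in $G_z$. This proves part 5 and local 5-arc transitivity.

*Faithfulness.* Let $N$ be the kernel of the action of $G$ on $\Delta$. By (3) we have $N\le L$, so $N\le L_\omega=F$. By (2) we have $\alpha_{0,0,w}^{\tau}=\alpha_{w,0,w}$. Since $N$ is normal in $G$, it follows that $N\le F\cap F^\tau=1$. Thus $\Delta$ is a $G$-graph, and it is locally finite because $G$ is finite.

Parts 1–4 and the conditions for pushing up type were proved in §2. $\square$

## 4. Two consequences

In [1] it is also observed that $F$ fixes the ball of radius $3$ about $x_1$, and that $s=5$ cannot be increased. Both facts now follow at once.

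**Corollary.** *The pointwise stabilizer in $G$ of the ball of radius $3$ about $x_1$ is exactly $F\cong E_q$. The $G$-graph $\Delta$ is not locally 6-arc transitive.*

*Proof.* The ball is the union of the 6-arcs with middle vertex $x_1$, and its pointwise stabilizer lies in $L$ by (3). So the first statement follows from the Proposition.

There are $q^2(q+1)(q-1)^3$ arcs of length $6$ starting at $x_1$. This number does not divide $|G_1|=rq^4(q+1)(q-1)^2$, because $q-1$ is prime to $q$ and greater than $r$. $\square$
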